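\documentclass[11pt,twoside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathscr{H}^{n-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of smooth interior approximation]{A short proof of the smooth interior approximation theorem for sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^n$ be a bounded set of finite perimeter, and let $\Omega^1$ be the set of its points of density one. Gui, Hu and Li proved that when $\Omega$ is approximated in $L^1$ by smooth sets $E_k\Subset\Omega$, the least possible value of
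\[
\liminf_{k\to\infty}P(E_k)-P(\Omega)
\]
lies between two dimensional multiples of $\Hn(\partial\Omega\cap\Omega^1)$. We give a short proof of both estimates. For the upper one, we remove small balls around $\partial\Omega\cap\Omega^1$ and an $\Hn$-null set, and then intersect finitely many of the usual smooth approximations of $\Omega$. Submodularity controls the perimeter, and compactness shows that the intersection stays away from $\partial\Omega$. The lower estimate follows from one application of the finite Vitali lemma.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
Mollification produces, for any bounded set $\Omega\subset\R^n$ of finite perimeter, smooth sets that converge to $\Omega$ in volume and in perimeter. If these sets are required to keep away from $\partial\Omega$, convergence of the perimeters may become impossible. The following is a variant of an example discussed in \cite{Schmidt,GHL}.

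\begin{example}
Let $\Omega=B_1(0)\setminus\{x_n=0\}$. A set $E_k\Subset\Omega$ splits into two parts at positive distance, one in each half-ball. If $E_k\to\Omega$ in $L^1$, then lower semicontinuity, applied to each part, gives
\[
\liminf_{k\to\infty}P(E_k)\ge P(\Omega)+2\Hn\big(B_1(0)\cap\{x_n=0\}\big).
\]
\end{example}

\begin{question}\label{q}
How much additional perimeter is needed to approximate $\Omega$ by smooth sets $E_k\Subset\Omega$, and when is none needed?
\end{question}

Gui, Hu and Li \cite{GHL} answered this question, up to dimensional constants in the first part. The purpose of this paper is to give a simpler proof of their theorem.

We write $|A|$ for the Lebesgue measure of $A$, $P(A)$ for its perimeter, and $A^\alpha$ for the set of points at which $A$ has density $\alpha$. The volume of the unit ball of $\R^n$ is $\omega_n$. Convergence $A_k\to A$ in $L^1$ means $|A_k\Delta A|\to0$. A \emph{smooth set} is a bounded open set, possibly empty, with $C^\infty$ boundary. The notation $E\Subset\Omega$ means that $\overline E$ is a compact subset of the interior of $\Omega$. This is the usual meaning for open $\Omega$, and it is the one used in the proofs of \cite{GHL} for general $\Omega$.

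\subsection{Previous results}
Chen, Torres and Ziemer \cite{CTZ} showed that superlevel sets of mollifications of $\chi_\Omega$, at levels above $1/2$, approximate $\Omega$ from inside in a measure-theoretic sense; see also Comi and Torres \cite{CT}. These sets need not be contained in $\Omega$. Compact containment together with convergence of perimeters was obtained in \cite{CTZ} under a uniform exterior density condition, and by Schmidt \cite{Schmidt} under the condition $\Hn(\partial\Omega)=P(\Omega)$. Chen, Li and Torres \cite{CLT} proved that interior approximation with bounded perimeters is possible exactly when $\Hn(\partial\Omega\setminus\Omega^0)<\infty$.

The proof of the upper estimate in \cite{GHL} combines three coverings. The reduced boundary is covered by Schmidt's flat cylinders. The set $\partial\Omega\cap\Omega^0$ is covered by balls selected with the Besicovitch theorem, whose contribution is estimated with the divergence theorem and the relative isoperimetric inequality. The rest of $\partial\Omega$ is covered using the definition of $\Hn$. The proof of the lower estimate uses density theorems for Hausdorff measures, Egorov's theorem and two further Besicovitch coverings. It also passes to subsets of finite measure when $\Hn(\partial\Omega\cap\Omega^1)=\infty$.

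The earlier construction closest to ours is due to Cucinotta \cite[Section 3]{Cuc}. To approximate a set of finite perimeter from outside by open sets, he intersects countably many closed approximations of its complement, with summable errors, and covers an exceptional set by balls. His approximations converge in the $BV$ norm. They come from a theorem of Quentin de Gromard \cite{QdG}, and their pointwise behavior is controlled by capacity estimates. For related results on $BV$ functions, see \cite{CDLP} on one-sided approximation and \cite{Lahti} on approximation by compactly supported functions.

\subsection{Our Results}
The next three statements are Theorems 1.6, 1.7 and 1.8 of \cite{GHL}. Our contribution is their proof.

\begin{theorem}\label{upper}
Let $\Omega\subset\R^n$ be a bounded set of finite perimeter with $|\partial\Omega\cap\Omega^1|=0$. There are smooth sets $E_k\Subset\Omega$ such that $E_k\to\Omega$ in $L^1$ and
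\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}P(E_k)\le P(\Omega)+C_1(n)\,\Hn(\partial\Omega\cap\Omega^1),
\end{equation}
where $C_1(n)=2^{n-1}n\omega_n/\omega_{n-1}$.
\end{theorem}

\begin{theorem}\label{lower}
There is a constant $C_2(n)>0$ with the following property. If $\Omega\subset\R^n$ is a bounded set of finite perimeter and $E_k\Subset\Omega$ are measurable sets with $E_k\to\Omega$ in $L^1$, then
\begin{equation}\label{eq:lower}
\liminf_{k\to\infty}P(E_k)\ge P(\Omega)+C_2(n)\,\Hn(\partial\Omega\cap\Omega^1).
\end{equation}
\end{theorem}

These two estimates and the lower semicontinuity of perimeter immediately settle the second part of Question \ref{q}.

\begin{theorem}\label{char}
Let $\Omega\subset\R^n$ be a bounded set of finite perimeter. Smooth sets $E_k\Subset\Omega$ with $E_k\to\Omega$ in $L^1$ and $P(E_k)\to P(\Omega)$ exist if and only if $\Hn(\partial\Omega\cap\Omega^1)=0$.
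\end{theorem}

\subsection*{Some more remarks}
The condition $|\partial\Omega\cap\Omega^1|=0$ in Theorem \ref{upper} is not written in \cite{GHL}, but it loses no case in which the conclusion can hold. It is automatic when the right-hand side of \eqref{eq:upper} is finite. By the Lebesgue density theorem,
\begin{equation}\label{eq:leb}
|\partial\Omega\cap\Omega^1|=|\partial\Omega\cap\Omega|,
\end{equation}
so it is also automatic when $\Omega$ is open. If it fails, as it does for $\Omega=B_1(0)\setminus\mathbb{Q}^n$, then every $E\Subset\Omega$ satisfies $|\Omega\setminus E|\ge|\partial\Omega\cap\Omega|>0$, and there is no approximating sequence at all.

Our proofs use only the textbook facts listed in Section \ref{sec:prelim}. The deepest is the De Giorgi--Federer theorem, which is also used in \cite{GHL}. We need only what it says about densities; normals and tangent planes do not enter.

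\subsection{Sketch of proofs}
For Theorem \ref{upper}, let $F_j$ be superlevel sets of mollifications of $\chi_\Omega$ at a level above $1/2$, as in \cite{CTZ,CT}. Each point of density $0$ or $1/2$ lies outside $\overline{F_j}$ for large $j$, although not uniformly in the point. We obtain uniformity by intersecting the $F_j$. This is affordable because intersecting a fixed subset of $\Omega$ with $F_j$ asymptotically adds no perimeter (Lemma \ref{key}). The lemma combines submodularity with lower semicontinuity, a familiar device for which we claim no novelty. Its role is to let ordinary mollification replace the $BV$-norm approximation in an intersection scheme like that of \cite{Cuc}. By compactness, finitely many intersections remove all boundary points of density $0$ or $1/2$. Thus neither the reduced boundary nor $\partial\Omega\cap\Omega^0$ has to be covered by cylinders or balls.

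For Theorem \ref{lower}, we stop at a radius where a set fills half of a ball. This idea comes from Gustin's boxing inequality \cite{Gustin} and is also used in \cite{CLT,GHL}. We apply it to $E_k$, whereas \cite{GHL} applies it to $\Omega\setminus E_k$, and so no error term involving the perimeter of $\Omega$ appears. Working on explicit compact sets then handles finite and infinite $\Hn(\partial\Omega\cap\Omega^1)$ together.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} contains the standard facts we use. Theorems \ref{upper} and \ref{lower} are proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

For a measurable set $A\subset\R^n$, put
\[
\theta_A(x,r)=\frac{|A\cap B_r(x)|}{|B_r(x)|},\qquad
A^\alpha=\Big\{x:\lim_{r\to0}\theta_A(x,r)=\alpha\Big\},
\]
where $B_r(x)$ is the open ball. The function $\theta_A$ is continuous on $\R^n\times(0,\infty)$. If $A$ has finite perimeter, then $P(A;\cdot)=|D\chi_A|$ is its perimeter measure. Recall that $\Hn=\lim_{\delta\to0}\Hn_\delta$, where $\Hn_\delta(X)$ is the infimum of $\sum_i\omega_{n-1}(\diam X_i/2)^{n-1}$ over all finite or countable covers of $X$ by nonempty sets of diameter at most $\delta$.

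\medskip
\noindent\emph{Lower semicontinuity} \cite[Proposition 3.38]{AFP}. If $A_k\to A$ in $L^1$ and $V$ is open, then
\begin{equation}\label{eq:lsc}
P(A;V)\le\liminf_{k\to\infty}P(A_k;V).
\end{equation}

\noindent\emph{Submodularity} \cite[Proposition 3.38]{AFP}. For measurable sets $A$ and $F$,
\begin{equation}\label{eq:sub}
P(A\cap F)+P(A\cup F)\le P(A)+P(F).
\end{equation}
Since a set and its complement have the same perimeter, \eqref{eq:sub} and \eqref{eq:lsc} imply that, for finitely or countably many balls $D_i$ with $\sum_i|D_i|<\infty$,
\begin{equation}\label{eq:balls}
P\Big(A\setminus\bigcup_iD_i\Big)\le P(A)+\sum_iP(D_i).
\end{equation}

\noindent\emph{Relative isoperimetric inequality} \cite[Proposition 12.37]{Maggi}. There is $c_0(n)>0$ such that every set $A$ of finite perimeter satisfies
\begin{equation}\label{eq:iso}
P(A;B_r(x))\ge c_0(n)\,r^{n-1}\qquad\text{whenever }\theta_A(x,r)=\tfrac12.
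\end{equation}
For $n=1$ this is elementary, with $c_0(1)=1$.

\medskip
\noindent\emph{Finite Vitali lemma} \cite[Lemma 7.3]{Rudin}. Any finite family of open balls has a disjoint subfamily whose concentric triples cover the union of the family.

\begin{theorem}[De Giorgi, Federer; {\cite[Theorems 3.59 and 3.61]{AFP}}]\label{Fed}
If $A$ has finite perimeter, then $\Hn$-almost every point of $\R^n$ belongs to $A^0\cup A^{1/2}\cup A^1$, and the measure $P(A;\cdot)$ is concentrated on $A^{1/2}$.
\end{theorem}

The next proposition is the classical smooth approximation \cite[Theorem 3.42]{AFP}, with the level chosen above $1/2$. We include the proof because we need property (iii).

\begin{proposition}\label{moll}
For every bounded set $A$ of finite perimeter there are smooth sets $F_j$ such that
\begin{enumerate}
\item[(i)] $F_j\to A$ in $L^1$ and $P(F_j)\to P(A)$;
\item[(ii)] every point of $F_j$ is within distance $1/j$ of $A$;
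\item[(iii)] each point of $A^0\cup A^{1/2}$ belongs to $\overline{F_j}$ for only finitely many $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u_j=\chi_A*\rho_{1/j}$, where $\rho_{1/j}$ is the standard radially decreasing mollifier supported in $\overline{B_{1/j}(0)}$. Then $u_j\to\chi_A$ in $L^1$ and $\int|\nabla u_j|\le P(A)$. For each $t\in(0,1)$, Chebyshev's inequality gives $\{u_j>t\}\to A$ in $L^1$, and hence
\[
\ell(t):=\liminf_{j\to\infty}P(\{u_j>t\})\ge P(A).
\]
By Fatou's lemma and the coarea formula $\int_0^1P(\{u_j>t\})\,dt=\int|\nabla u_j|$, we also have $\int_0^1\ell(t)\,dt\le P(A)$. Thus $\ell(t)=P(A)$ for almost every $t\in(0,1)$. By Sard's theorem we can fix such a $t\in(1/2,1)$ that is a regular value of every $u_j$. The sets $F_j=\{u_j>t\}$ are smooth, and along a subsequence they satisfy (i) and (ii).

The nonempty superlevel sets of $\rho_{1/j}$ are balls centered at the origin. By the layer-cake formula, $u_j(x)$ is therefore a weighted average of the numbers $\theta_A(x,r)$ with $0<r\le1/j$. So $u_j(x)\to\alpha$ for $x\in A^\alpha$. Since $u_j\ge t>1/2$ on $\overline{F_j}$, property (iii) follows.
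\end{proof}

\section{Proof of Main Results}\label{sec:proof}

Throughout this section $\Omega$ is a bounded set of finite perimeter, and $S=\partial\Omega\cap\Omega^1$.

\begin{lemma}\label{key}
Suppose that $F_j\to\Omega$ in $L^1$ and $P(F_j)\to P(\Omega)$. Then every set $A\subset\Omega$ of finite perimeter satisfies
\[
\lim_{j\to\infty}|A\setminus F_j|=0,\qquad\limsup_{j\to\infty}P(A\cap F_j)\le P(A).
\]
\end{lemma}

\begin{proof}
As $A\subset\Omega$, both $A\setminus F_j$ and $(A\cup F_j)\Delta\Omega$ are contained in $F_j\Delta\Omega$. This gives the first claim and shows that $A\cup F_j\to\Omega$ in $L^1$. By \eqref{eq:sub} and \eqref{eq:lsc},
\[
\limsup_{j\to\infty}P(A\cap F_j)\le P(A)+P(\Omega)-\liminf_{j\to\infty}P(A\cup F_j)\le P(A).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $\epsilon>0$. It is enough to find a set $A\Subset\Omega$ of finite perimeter with
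\begin{equation}\label{eq:goal}
|\Omega\setminus A|\le2\epsilon,\qquad P(A)\le P(\Omega)+C_1(n)\Hn(S)+2\epsilon.
\end{equation}
Indeed, Proposition \ref{moll}(i) and (ii), applied to $A$, then give a smooth set $E\Subset\Omega$ satisfying \eqref{eq:goal} with $3\epsilon$ in place of $2\epsilon$, and we take $\epsilon=1/k$.

By \eqref{eq:leb}, the interior of $\Omega$ has full measure in $\Omega$. So if $\Hn(S)=\infty$, a suitable finite union of closed cubes in this interior satisfies \eqref{eq:goal}. Assume from now on that $\Hn(S)<\infty$.

\smallskip
\emph{Step 1: removing balls.} Let $Z=\partial\Omega\setminus(\Omega^0\cup\Omega^{1/2})$. By Theorem \ref{Fed}, $\Hn(Z)=\Hn(S)$. A set of diameter $d$ lies in an open ball of any radius $r>d$, and this ball has perimeter $n\omega_nr^{n-1}$. Hence, by the definition of $\Hn$, for each $\delta>0$ we can cover $Z$ by at most countably many open balls $D_i$ of radius less than $\delta$ with
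\[
\sum_iP(D_i)\le C_1(n)\Hn(S)+\epsilon.
\]
Since $|D_i|\le\delta P(D_i)$, we also have $\sum_i|D_i|\le\epsilon$ if $\delta$ is small. Put $A_0=\Omega\setminus\bigcup_iD_i$. The balls are open, so $\overline{A_0}\cap Z=\emptyset$. By \eqref{eq:balls},
\begin{equation}\label{eq:A0}
|\Omega\setminus A_0|\le\epsilon,\qquad P(A_0)\le P(\Omega)+C_1(n)\Hn(S)+\epsilon.
\end{equation}

\emph{Step 2: intersecting.} Let $F_j$ be the sets given by Proposition \ref{moll} for $\Omega$. Applying Lemma \ref{key} successively to $A_0,A_1,\dots$, choose $j_1<j_2<\cdots$ so that the sets $A_m=A_{m-1}\cap F_{j_m}$ satisfy
\[
|A_{m-1}\setminus A_m|\le2^{-m}\epsilon,\qquad P(A_m)\le P(A_{m-1})+2^{-m}\epsilon.
\]
Summing these inequalities and using \eqref{eq:A0}, we see that every $A_m$ satisfies \eqref{eq:goal}.

\smallskip
\emph{Step 3: compactness.} The compact sets $\overline{A_m}\cap\partial\Omega$ decrease with $m$. A point common to all of them would lie in $\partial\Omega\setminus Z\subset\Omega^0\cup\Omega^{1/2}$ and in every $\overline{F_{j_m}}$, contrary to Proposition \ref{moll}(iii). Hence one of them is empty. For that $m$ we have $\overline{A_m}\subset\overline\Omega\setminus\partial\Omega$, which means $A_m\Subset\Omega$. Take $A=A_m$.
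\end{proof}

We turn to the lower estimate, which we prove with $C_2(n)=c_0(n)/(3^{n-1}\omega_{n-1})$.

\begin{proof}[Proof of Theorem \ref{lower}]
Discarding terms with infinite perimeter, we may assume that every $P(E_k)$ is finite. For $m\ge1$ let
\[
K_m=\big\{x\in\partial\Omega:\ \theta_\Omega(x,r)\ge\tfrac34\ \text{ for all }0<r\le1/m\big\}.
\]
These sets are compact, by the continuity of $\theta_\Omega$. They increase with $m$, their union contains $S$, and they do not meet $\Omega^{1/2}$.

Fix $m$ and $0<\delta\le1/m$, and let $N_\delta=\{x:\dist(x,K_m)\le\delta\}$. Consider any $k$ so large that $|\Omega\setminus E_k|<\frac14\omega_n\delta^n$. For $x\in K_m$ we then have $\theta_{E_k}(x,\delta)>1/2$. On the other hand $x\notin\overline{E_k}$, so $\theta_{E_k}(x,r)=0$ for small $r$. Hence there is $r_x\in(0,\delta)$ with $\theta_{E_k}(x,r_x)=1/2$.

Finitely many of the balls $B_{r_x}(x)$ cover $K_m$. By the Vitali lemma, there are disjoint balls $B_{r_i}(x_i)$ among them whose triples cover $K_m$. They lie in $N_\delta$, so \eqref{eq:iso} gives
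\[
P(E_k;N_\delta)\ge\sum_iP(E_k;B_{r_i}(x_i))\ge c_0(n)\sum_ir_i^{n-1}\ge C_2(n)\,\Hn_{6\delta}(K_m).
\]
Combining this with \eqref{eq:lsc} on the open set $\R^n\setminus N_\delta$, we obtain
\[
\liminf_{k\to\infty}P(E_k)\ge P(\Omega;\R^n\setminus N_\delta)+C_2(n)\,\Hn_{6\delta}(K_m).
\]
As $\delta\downarrow0$, the sets $\R^n\setminus N_\delta$ increase to $\R^n\setminus K_m$. This set contains $\Omega^{1/2}$, so by Theorem \ref{Fed} it carries all the perimeter of $\Omega$. Therefore
\[
\liminf_{k\to\infty}P(E_k)\ge P(\Omega)+C_2(n)\,\Hn(K_m).
\]
Finally, $\lim_{m\to\infty}\Hn(K_m)=\Hn(\bigcup_mK_m)\ge\Hn(S)$, which proves \eqref{eq:lower}.
\end{proof}

\end{document}
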